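\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\BB}{\mathcal{B}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\genus}{genus}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf Tight Bounds in the Apex Minor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \defn{apex} graph is one that becomes planar when some vertex is deleted. Let $A$ be an apex graph with $t$ vertices. Hendrey and Wood showed that every square grid minor of an $A$-minor-free graph with radius $r$ has side $O(rt^2)$, and asked for the right order of magnitude. We show that the answer is $\Theta(r\sqrt{t}+t)$. We also show that these graphs have treewidth $O(tr+t^{2304})$. This improves a bound of Gorsky, Stamoulis, Thilikos and Wiederrecht, and the term $tr$ is best possible. A key step is that a graph with Euler genus $\gamma$ and no $k\times\ell$ grid minor, where $k\leq\ell$, has treewidth $O(\gamma k+\ell)$.
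\end{abstract}

\section{Introduction}

Large grid minors are the canonical reason for a graph to have large treewidth\footnote{Graphs are finite, and simple unless stated otherwise. We write $\tw(G)$, $\eg(G)$ and $\genus(G)$ for the treewidth, Euler genus and orientable genus of $G$. Let $[n]:=\{1,\dots,n\}$. The \defn{$m\times n$ grid} is the Cartesian product of paths on $m$ and $n$ vertices, drawn with $m$ columns and $n$ rows. A \defn{centre} of $G$ is a vertex minimising the maximum distance to other vertices; this minimum is the \defn{radius}. Constants in $O(\cdot)$ are absolute, and $O^\ast(\cdot)$ also suppresses polylogarithmic factors.}. Let $g(k)$ be the largest treewidth of a graph with no $k\times k$ grid minor. The Grid Minor Theorem of Robertson and Seymour~\cite{RS86} says that $g(k)$ is finite. Chuzhoy and Tan~\cite{CT21} proved $g(k)\in O^\ast(k^9)$, and a recent preprint of Hajiaghayi~\cite{Haj26} gives $g(k)\in O^\ast(k^6)$.

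Call a graph $A$ \defn{apex} if it has a vertex $z$ with $A-z$ planar. Eppstein's Apex Minor Theorem~\cite{Epp00} says that excluding an apex graph bounds treewidth in terms of radius. For an integer $r\geq1$, consider the $A$-minor-free graphs with radius at most $r$. Let $g(A,r)$ be their largest treewidth, and let $\gm(A,r)$ be the largest $n$ such that one of them has an $n\times n$ grid minor. Hendrey and Wood obtained the first bounds that are polynomial in both $r$ and $|V(A)|$.

\begin{thm}[\cite{HW25}]\label{HW}
If $A$ has $t$ vertices, and $A-z$ is planar for a vertex $z$ of degree $d\geq1$, then $\gm(A,r)<16rtd$. Hence $g(A,r)\in O^\ast(r^9t^{18})$.
\end{thm}

They also gave examples where $\gm(A,r)$ is $\Omega(r\sqrt t)$ and examples where it is $\Omega(t)$, and they posed the problem of closing the gap. Our main result, proved in Section~\ref{Upper}, solves this problem.

\begin{thm}\label{Main}
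If $A$ has $t$ vertices, and $A-z$ is planar for a vertex $z$ of degree $d\geq1$, then
\[\gm(A,r)<35000\,(r\sqrt d+t).\]
Hence the maximum of $\gm(A,r)$ over all apex graphs with $t\geq6$ vertices is $\Theta(r\sqrt t+t)$.
\end{thm}

We have not tried to optimise the constant. With~\cite{Haj26}, Theorem~\ref{Main} gives
\begin{equation}\label{Sixth}
g(A,r)\in O^\ast(r^6t^3+t^6),
\end{equation}
whereas Theorem~\ref{HW} gives $O^\ast(r^6t^{12})$. Using~\cite{CT21} instead gives $O^\ast(r^9t^{9/2}+t^9)$.

For fixed $A$, the function $g(A,r)$ is known to be linear in $r$; see~\cite{DH08,HW25}. The best earlier coefficient is due to Gorsky, Stamoulis, Thilikos and Wiederrecht~\cite{GSTW25}. They proved that an $H$-minor-free graph with no $k\times k$ grid minor has treewidth $O(\eg(H)\,k+|V(H)|^{2304})$ for non-planar $H$, and deduced $g(A,r)\in O(t^4r+t^{2304})$. Since $\eg(A)\in O(t)$, their argument in fact gives the coefficient $t^3$. Substituting Theorem~\ref{Main} lowers this to $t^{3/2}$. Our second result, proved in Sections~\ref{Rect} and~\ref{Treewidth}, reaches the optimal coefficient by using long thin grids in place of square ones.

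\begin{thm}\label{MainTW}
If $A$ has $t$ vertices, and $A-z$ is planar for a vertex $z$ of degree $d\geq1$, then
\[g(A,r)\in O(dr+t^{2304}).\]
\end{thm}

The additive term comes from the Graph Minor Structure Theorem, and is presumably far too large. The first term cannot be improved:

\begin{prop}\label{LowerTW}
There is a constant $c>0$ such that $g(A,r)\geq c\cdot\genus(A)\cdot r$ for every non-planar apex graph $A$ and every $r\geq1$.
\end{prop}

Since $K_{3,t-3}$ has genus $\Omega(t)$, the maximum of $g(A,r)$ over all apex graphs with $t\geq6$ vertices is $\Theta(tr)$ whenever $r\geq t^{2303}$.

Finally, our bounds determine the coefficient of $r$ for individual graphs $A$. Let $\delta(A)$ be the least $d$ such that $A$ is a minor of a graph obtained from a planar graph by adding one vertex of degree $d$.

\begin{cor}\label{Each}
Let $A$ be a non-planar apex graph with $t$ vertices. Then
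\[\tfrac12 r\sqrt{\delta(A)}\leq\gm(A,r)\leq O\big(r\sqrt{\delta(A)}+t\big).\]
If $A-z$ is planar and $3$-connected for some $z$, then $g(A,r)\in\Theta(\genus(A)\,r)$ for $r\geq t^{2304}$.
\end{cor}

Proposition~\ref{LowerTW} and Corollary~\ref{Each} are proved in Section~\ref{Lower}.

\section{Tight Upper Bound}\label{Upper}

This section proves Theorem~\ref{Main}. Fix $A,z,t,d$ as in that theorem, and let
\[\sigma:=\lceil 5t/d\rceil\leq 6t/d\qquad\text{and}\qquad M:=2d\sigma\leq12t.\]
Let $G$ be a graph with radius at most $r$ and with a large grid minor. Contraction does not increase the radius, so we may assume that the grid is a subgraph $L$ of $G$.

The plan is to split $L$ into vertical strips. Some strips become part of the branch set of $z$, and the others carry the model of $A-z$. Two random kinds of columns also appear in the treatment of $K_{3,t}$ in~\cite{HW25}. The saving here is that only $O(\sqrt d)$ paths are followed all the way to the centre of $G$. Every other path is stopped when it first reaches another block of the grid.

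A \defn{rectangle} is a subgrid of $L$ given by consecutive rows and consecutive columns. A \defn{page} is the union of $M$ rows and $M$ columns of a rectangle. A \defn{frame} consists of two pages, whose rectangles lie one below the other, and disjoint paths $W_1,\dots,W_M$ of $L$ lying strictly between these rectangles. The paths are called \defn{wires}, and $W_i$ is required to have a neighbour in the $i$-th column of each page.

The first lemma rests on a standard two-page drawing of planar graphs; compare Pach and Wenger~\cite{PW01}.

\begin{lem}\label{Frame}
Suppose that $G$ contains a frame, and a connected subgraph $S$ that is disjoint from the frame and has a neighbour in each of $W_\sigma,W_{2\sigma},\dots,W_M$. Then $A$ is a minor of $G$.
\end{lem}

\begin{proof}
Let $U$ be the grid on $[M]\times\{-M,\dots,M\}$ with the edges inside row $0$ deleted. The frame contains a model of $U$ in which the branch set of $(i,0)$ contains $W_i$. So it suffices to find a model of $A-z$ in $U$ in which the branch set of each neighbour of $z$ contains a vertex $(i,0)$ with $\sigma\mid i$.

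Add edges to $A-z$ to obtain a connected plane graph $H$, and take a spanning tree of $H$. The boundary of a thin neighbourhood of the tree is a simple closed curve. It crosses each of the at most $2t$ non-tree edges twice. Subdivide the edges at these crossings, and deform the curve so that it also touches each original vertex once. We obtain a subdivision $H'$ of $H$ with at most $5t$ vertices, all on the curve, where each edge lies inside or outside the curve. Order the vertices along the curve. No two edges on the same side have interleaved ends.

Number the vertices in this order by increasing positive integers. Each vertex receives the least available integer, except that a neighbour of $z$ receives the least available multiple of $\sigma$. The largest number used is at most $5t+d(\sigma-1)\leq M$. Identify each vertex with its number.

Represent an edge $ij$ with $i<j$ by the segment between columns $i$ and $j$ in row $j-i$ if the edge is inside, and in row $i-j$ if it is outside. Represent a vertex $i$ by the shortest segment of column $i$ that contains $(i,0)$ and meets the segments of all edges at $i$. If $i<m<j$, then every edge at $m$ on the same side as $ij$ has both ends in $[i,j]$, and so is shorter than $ij$. Hence the interior of the segment of $ij$ meets no other segment. This gives the required model.
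\end{proof}

Let $R$ be odd. A \defn{block} is an $R\times R$ rectangle, and its \defn{midpoint} is its central vertex. A \defn{strip} is a rectangle made of blocks stacked vertically. A \defn{lane} of a strip is a set of consecutive columns, not including the first or last column. The next lemma steers wires around a small set of forbidden vertices.

\begin{lem}\label{Slalom}
Let $R\geq2\rho+2w+3$, where $\rho,w\geq1$ are integers. Consider a strip, a lane $\Lambda$ with at least $2\rho+w$ columns, and a set $X$ with at most $\rho$ vertices in each block. Let $I$ be a set of $w$ columns of $\Lambda$ that avoid $X$ within the top and bottom blocks. Suppose that some blocks are \defn{active}, and that each active block $B$ has a label $n_B\in[w]$. Then the strip contains disjoint paths $W_1,\dots,W_w$, avoiding $X$ and the first and last columns, such that:
\begin{enumerate}[(a)]
\item $W_i$ joins the bottom and top vertices of the $i$-th column of $I$;
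\item in each block that is not active, the paths stay in $\Lambda$;
\item each active block $B$ contains a path $Z_B$, disjoint from $W_1,\dots,W_w$, from the midpoint of $B$ to a neighbour of $W_{n_B}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be a rectangle inside a block, with at least $\rho+w$ rows. Let $I_1$ and $I_2$ each be a set of $w$ columns of $\Gamma$ avoiding $X$. Any set of fewer than $w$ vertices misses a column of $I_1$, a column of $I_2$, and a row of $\Gamma-X$ that is a full row of $\Gamma$. By Menger's Theorem, $\Gamma-X$ has $w$ disjoint paths from the bottom vertices of $I_1$ to the top vertices of $I_2$. By planarity they preserve the left-to-right order. Call this \defn{shifting} from $I_1$ to $I_2$ in $\Gamma$.

For each two consecutive blocks, choose $w$ columns of $\Lambda$ that avoid $X$ in both. The paths will pass from one block to the next in these columns. At the two ends of the strip use $I$. Now each block has an entry set and an exit set. In a block that is not active, shift from the entry set to the exit set within $\Lambda$.

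Consider an active block $B$, and write $R=2m+1$, so $m-1\geq\rho+w$. Choose a set $I^\ast$ of $w$ columns of $B$ avoiding $X$, with $n_B$ of them among columns $2,\dots,m$ and the rest among columns $m+2,\dots,2m$. Ignore the first and last columns. Shift from the entry set to $I^\ast$ below the middle row, cross the middle row vertically, and shift from $I^\ast$ to the exit set above it. Let $Z_B$ run left from the midpoint along the middle row, stopping just before $W_{n_B}$.
\end{proof}

For a block $B\neq L$, take a path in $G$ with at most $2r$ edges from the midpoint of $B$ to $V(L)\setminus V(B)$. Stop it at its first vertex $y_B$ in $V(L)\setminus V(B)$, and call the result the \defn{escape path} $P_B$. So $P_B-y_B$ has at most $2r$ vertices, and it meets $L$ only inside $B$.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $k:=2\lceil4\sqrt d\rceil$, so $8\sqrt d\leq k\leq10\sqrt d$. Let $\rho:=578r$ and $R:=2\rho+2\sigma k+3$. Then
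\[3kR\leq 30\sqrt d\cdot1159r+6\sigma k^2\leq 35000\,r\sqrt d+3600\,t.\]
So it suffices to show that if $L$ is the $3kR\times3kR$ grid, then $A$ is a minor of $G$. Partition $L$ into $3k$ strips of $3k$ blocks each. Take an escape path for each block in the central $k\times k$ array of blocks.

\emph{Choosing the active blocks.} For each central block $B$, the block containing $y_B$ is in a different row or a different column of blocks. By symmetry, we may assume that at least $k^2/2$ central blocks $B$ have $y_B$ in a different strip from $B$.

Divide $L$ into six horizontal bands $L_1,\dots,L_6$, in order, each $k/2$ blocks high. The central blocks lie in $L_3\cup L_4$. One of $L_1\cup L_6$ and $L_2\cup L_5$ contains $y_B$ for at most half of the blocks just selected. Call its two bands $L^-$ and $L^+$.

Declare each strip \defn{open} or \defn{closed}, independently and uniformly at random. Taking expectations, we may fix the outcome so that at least $k^2/16$ central blocks $B$ satisfy:
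\begin{equation}\label{Good}
\text{$B$ is in an open strip, and $y_B$ is in a closed strip and outside $L^-\cup L^+$.}
\end{equation}
Deleting $L^-\cup L^+$ from the closed strips leaves at most $9k$ rectangles, called \defn{pieces}. Join a fixed centre of $G$ to each piece by a shortest path, and let $D$ be the union of these paths. Then $|V(D)|\leq9k(r+1)\leq18kr$. At most $k/32$ strips contain more than $576r$ vertices of $D$, and these strips contain at most $k^2/32$ central blocks. So at least $k^2/32\geq2d$ blocks in the other strips satisfy~\eqref{Good}. Declare exactly $2d$ of them to be active.

\emph{Building the frame.} Let $X$ be the set of vertices of $L$ that lie in $D$, or in $P_B-y_B$ for some active $B$. Consider a strip with $m\geq1$ active blocks. Let $\Pi$ be its part strictly between $L^-$ and $L^+$, and let $w:=\sigma m\leq\sigma k$. Each block of $\Pi$ has at most $576r+2r=\rho$ vertices of $X$. Let $\Lambda$ consist of all columns of the strip except the first and last. At most $580r$ of these columns meet $D$, or meet $X$ in an end block of $\Pi$. Let $I$ consist of $w$ of the other columns of $\Lambda$. Label the active blocks of $\Pi$ by $\sigma,2\sigma,\dots,m\sigma$, and apply Lemma~\ref{Slalom} to $\Pi$.

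Over all strips this gives $2d\sigma=M$ wires. Numbering them from left to right, each of $W_\sigma,W_{2\sigma},\dots,W_M$ has a neighbour in some $Z_B$. Each of $L^-$ and $L^+$ has $kR/2\geq18kr+M$ rows, so it has $M$ rows that avoid $D$. These rows and the columns of the sets $I$ form a page in each band. The two pages and the wires form a frame.

Let $S$ be the union of $D$, the pieces, and the paths $P_B$ and $Z_B$ for active $B$. By~\eqref{Good}, each such $y_B$ lies in a piece, so $S$ is connected. The pages avoid $D$, and the rest of $S$ avoids $L^-\cup L^+$. The wires avoid $X$, the paths $Z_B$, and the closed strips. So $S$ is disjoint from the frame, and Lemma~\ref{Frame} shows that $A$ is a minor of $G$.
\end{proof}

\section{Rectangular Grids}\label{Rect}

We first show that a long thin grid of about the same area also forces $A$.

\begin{lem}\label{Thin}
Let $A,t,d,M$ be as in Section~\ref{Upper}, and let $R:=8r+2M+3\in O(r+t)$. Then no $A$-minor-free graph with radius at most $r$ has an $R\times(16d+2)R$ grid minor.
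\end{lem}

\begin{proof}
Suppose that such a graph exists. As before, we may assume that it contains the grid as a subgraph $L$, which is a single strip of $16d+2$ blocks. Take escape paths for the $16d$ inner blocks. Let $\rho:=2r$. There are two disjoint lanes with $2\rho+M$ columns each. One of them, say $\Lambda$, misses $y_B$ for at least $8d$ inner blocks $B$.

Declare the two end blocks closed, and declare each inner block open or closed independently and uniformly at random. For some outcome, at least $2d$ open blocks $B$ have $y_B$ in a closed block and outside $\Lambda$. Make $2d$ of them active, with labels $\sigma,2\sigma,\dots,M$. Let $X$ be the set of vertices of $L$ in the paths $P_B-y_B$ with $B$ active.

Apply Lemma~\ref{Slalom} to the strip of inner blocks, with $w=M$ and any admissible set $I$. In each end block, form a page inside $\Lambda$ on the columns $I$, avoiding the bottom row of $L$. This gives a frame.

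Let $S$ be the subgraph induced by the first column, last column and bottom row of $L$, the vertices outside $\Lambda$ in blocks that are not active, and the paths $P_B$ and $Z_B$ for active $B$. Then $S$ is connected and disjoint from the frame. Lemma~\ref{Frame} gives an $A$ minor, a contradiction.
\end{proof}

The rest of this section finds long thin grids in graphs on surfaces. We recall some standard tools.

A \defn{bramble} in $G$ is a set of connected subgraphs that pairwise \defn{touch}, meaning that they intersect or are joined by an edge. Its \defn{order} is the least size of a set of vertices meeting every member. Every tree-decomposition has a bag that meets every member. A \defn{haven of order $h$} assigns a component $\beta(Y)$ of $G-Y$ to each set $Y$ of fewer than $h$ vertices, so that $Y\subseteq Y'$ implies $\beta(Y')\subseteq\beta(Y)$. Seymour and Thomas~\cite{ST93} showed that the maximum order of a bramble, and of a haven, is $\tw(G)+1$. A bramble of maximum order defines a haven, where $\beta(Y)$ is the component containing the members that avoid $Y$. For this haven, any two sets $\beta(Y)$ touch, and $\tw(\beta(Y))\geq\tw(G)-|Y|$.

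Consider a graph, possibly with loops and parallel edges, embedded in a surface other than the sphere. Its \defn{face-width} is the least number of vertices on a non-contractible simple closed curve that meets the graph only in vertices. We use the following facts.
\begin{enumerate}[(F1)]
\item A planar graph with treewidth at least $6\ell$ has an $\ell\times\ell$ grid minor~\cite{RST94}.
\item If a connected graph has face-width at least $2k+5$, then for each vertex $x$ there are $k$ disjoint cycles bounding nested discs, with $x$ in the interior of the innermost disc~\cite[Proposition~5.5.10]{MT01}.
\item If $F$ is a face of a connected graph $Q$ embedded in a surface of Euler genus $\gamma$, then $\eg(Q)\leq\gamma-1+\chi(F)$. Here $\chi$ is the Euler characteristic, so $\chi(F)\leq1$, with equality exactly when $F$ is an open disc.
\end{enumerate}
Fact (F3) follows from Euler's formula by replacing each face with discs. It shows that $\eg(Q)\leq\gamma-1$ if $Q$ misses a non-contractible closed curve. The next lemma is also known (see~\cite{GT12}); we include a proof for completeness.

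\begin{lem}\label{Cylinder}
Let $k\geq2$ and $\ell\geq3$. If a plane graph has disjoint cycles $C_1,\dots,C_k$ bounding nested discs, and $\ell$ disjoint $C_1$--$C_k$ paths, then it has a $k\times\ell$ grid minor.
\end{lem}

\begin{proof}
Pass to a minimal minor with such cycles and paths. It is the union of the cycles and paths. Each vertex is on both a cycle and a path, and no edge is, since otherwise an edge could be contracted. No path contains a chord of a cycle, since the cycle could be rerouted through the chord. So each edge of a path joins consecutive cycles.

Suppose that some path has consecutive vertices $u,v,w$ with $u,w\in C_i$ and $v\in C_{i+1}$. Choose these with $i$ minimum, and note that $i\geq2$. The path $uvw$ and an arc $P$ of $C_i$ bound a disc between $C_i$ and $C_{i+1}$. If $P$ is a single edge, then the path can be rerouted through it, contradicting minimality. Otherwise, an internal vertex of $P$ has both of its path-neighbours on $C_{i-1}$, contradicting the choice of $i$. Hence each path meets each cycle exactly once, and the graph is a cylindrical grid.
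\end{proof}

The case $k=\ell$ of the following theorem is due to Demaine, Fomin, Hajiaghayi and Thilikos~\cite{DFHT05}. What matters for us is that the genus multiplies only the short side.

\begin{thm}\label{Surface}
Let $3\leq k\leq\ell$ and $K:=2k+5$. Every graph with Euler genus at most $\gamma$ and no $k\times\ell$ grid minor has treewidth less than $40K\gamma+7\ell+K$.
\end{thm}

\begin{proof}
Given a counterexample, choose a connected subgraph $J$ maximising $\tw(J)-40K\eg(J)$. Then $\tw(J)\geq7\ell+K$, so $J$ is non-planar by (F1). Embed $J$ in a surface of Euler genus $h:=\eg(J)$. Let $\beta$ be the haven defined by a bramble of maximum order in $J$. By the choice of $J$,
\begin{equation}\label{Stable}
\eg(\beta(Y))\geq h-\frac{|Y|}{40K}\qquad\text{whenever }|Y|\leq7\ell+K.
\end{equation}
By \eqref{Stable} and (F3), $J$ has face-width at least $K$. Let $T$ be a maximal subtree of $J$ such that $J':=J/T$ has face-width at least $K$. Here we contract within the surface, keeping loops and parallel edges. Let $x$ be the contracted vertex.

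\emph{A small separator.} A \defn{barrier} is a set $Y\subseteq V(J)\setminus V(T)$ such that $|Y|<\ell$ and $\beta(Y)$ is disjoint from $T$. We show that a barrier exists. Let $C_1,\dots,C_k$ be the cycles around $x$ in $J'$ given by (F2), with $C_1$ innermost. By Lemma~\ref{Cylinder} and Menger's Theorem, some set $Y_0$ of fewer than $\ell$ vertices meets all $C_1$--$C_k$ paths, and we may assume $x\notin Y_0$. The component of $J-Y_0$ containing $T$ lies in a disc, so it has treewidth less than $6\ell$ by (F1). Since $\tw(\beta(Y_0))>6\ell$, the set $Y_0$ is a barrier.

Let $Y$ be a smallest barrier, and let $\lambda:=|Y|\geq1$. Suppose that a set $Y'$ with $x\notin Y'$ and $|Y'|<\lambda$ meets all $x$--$Y$ paths in $J'$. Then the component of $J-Y'$ containing $T$ lies in the component of $J-Y$ containing $T$, so it does not touch $\beta(Y)$. Thus $Y'$ is a smaller barrier, which is impossible. By Menger's Theorem, $J'$ has $x$--$Y$ paths $P_1,\dots,P_\lambda$ that are disjoint apart from $x$. They avoid $\beta(Y)$. Number them in the cyclic order of their first edges $e_1,\dots,e_\lambda$ around $x$.

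\emph{Short curves.} By the maximality of $T$, the graph $J'/e_i$ has face-width less than $K$, while $J'$ does not. So there is a non-contractible simple closed curve $\zeta_i$ that runs along $e_i$, otherwise meets $J'$ only in vertices, and contains at most $K$ vertices. Let $Z_i$ be the set of its vertices other than $x$. The graph $\beta(Y\cup Z_1)$ misses $\zeta_1$, so (F3) and \eqref{Stable} give $\lambda+K\geq40K$. Hence $s:=\lfloor\lambda/(4K)\rfloor\geq1$ and $\lambda\leq8sK$.

Split the paths into $s$ groups, each consisting of at least $4K$ consecutive paths. The first path of a group is its \defn{leader}. Let $Z$ be the union of the sets $Z_i$ over all leaders $P_i$, so $|Z|\leq sK$. Let $Q:=\beta(Y\cup Z)$. By \eqref{Stable},
\begin{equation}\label{GenusLow}
\eg(Q)\geq h-\tfrac{9}{40}s.
\end{equation}
The neighbourhood $N$ of $Q$ in $J$ is contained in $Y\cup Z$, and $\beta(N)=Q$. So $|N|\geq\lambda$ by the choice of $Y$. Hence at most $|Z|$ vertices of $Y$ have no neighbour in $Q$.

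Call $P_i$ \defn{good} if it avoids $Z$ and its end in $Y$ has a neighbour in $Q$. No leader is good. At most $2sK$ paths are not good, so the number $q$ of groups containing a good path is at least $s/2$. Choose a good path from each of these groups and extend it by one edge to $Q$. Let $Q^+$ be the union of $Q$ and these $q$ paths.

\emph{Counting faces.} The graph $Q^+$ has $q$ corners at $x$. Each corner contains the edge $e_i$ of some leader $P_i$, and the curve $\zeta_i$ meets $Q^+$ only in $x$. If a face of $Q^+$ were an open disc with exactly one corner at $x$, then the curve leaving through this corner would stay in the disc and return through the same corner. It would then be contractible. So at most $q/2$ of the faces of $Q^+$ incident with $x$ are open discs.

Let $F$ be the face of $Q$ containing $x$. It is the disjoint union of the point $x$, $q$ open arcs, and the faces of $Q^+$ incident with $x$. Thus $\chi(F)\leq1-q+q/2$. By (F3), $\eg(Q)\leq h-q/2\leq h-s/4$, which contradicts~\eqref{GenusLow}.
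\end{proof}

\section{Treewidth}\label{Treewidth}

This section proves Theorem~\ref{MainTW} by passing to a minor that lies on a surface. This strategy goes back to Demaine and Hajiaghayi~\cite{DH08}, and is also used in~\cite{GSTW25}.

A graph is \defn{$(p,k)$-almost-embeddable} in a surface $\Sigma$ if it is a union $G_0\cup G_1\cup\dots\cup G_{p'}$ with $p'\leq p$ such that:
\begin{itemize}
\item $G_0$ is embedded in $\Sigma$, and the \defn{vortices} $G_1,\dots,G_{p'}$ are pairwise disjoint;
\item there are disjoint discs in $\Sigma$, the $i$-th of which meets $G_0$ exactly in the set $\Omega_i:=V(G_0)\cap V(G_i)$, which lies on its boundary;
\item $G_i$ has a path-decomposition $(B_v:v\in\Omega_i)$, ordered along this boundary, with $v\in B_v$ and $|B_v|\leq k$ for each $v\in\Omega_i$.
\end{itemize}
We use the polynomial Graph Minor Structure Theorem of Gorsky, Seweryn and Wiederrecht.

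\begin{thm}[\cite{GSW25}]\label{GMST}
For every non-planar graph $H$ with $t$ vertices there is $k\in O(t^{2300})$ such that every $H$-minor-free graph is obtained by clique-sums from graphs of the following kind: after deleting at most $k$ vertices, the graph is $(t^2,k)$-almost-embeddable in a surface in which $H$ does not embed.
\end{thm}

The next lemma says that vortices contribute only an additive term to treewidth. For the sphere, a result of this type was proved by Thilikos and Wiederrecht; see the account in~\cite{GSTW25}.

\begin{lem}\label{Vortex}
Let $G$ be $(p,k)$-almost-embeddable in a surface of Euler genus $\gamma$, where $p,k\geq1$. Let $J$ be obtained from $G$ by deleting all vertices of the vortices. Then $\tw(G)\leq\tw(J)+O(k(\gamma+p)^2)$.
\end{lem}

\begin{proof}
Add edges to $G_0$ along the disc boundaries, so that consecutive vertices of each $\Omega_i$ are adjacent. Obtain $G_0^+$ from $G_0$ by adding a vertex $u_i$ adjacent to all of $\Omega_i$ for each $i$, and a vertex $u$ adjacent to every $u_i$. Then $\eg(G_0^+)\leq\gamma':=\gamma+2p$. Let $q:=2\gamma'+2$. By Euler's formula, $G_0^+$ has no $K_{3,q+1}$ minor. By a theorem of Eppstein~\cite{Epp00}, there is $w\in O(\gamma')$ such that graphs with Euler genus at most $\gamma'$ and radius at most $3$ have treewidth less than $w$. Suppose for contradiction that $\tw(G)\geq\tw(J)+1+kqw$.

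Put $B_v:=\{v\}$ for $v\in V(J)$. Take a bramble of maximum order in $G$, and replace each member by the subgraph of $G_0$ induced by those $v$ for which $B_v$ meets that member. This preserves connectivity and touching, so it gives a bramble $\BB$ in $G_0$. Moreover,
\begin{equation}\label{Hit}
\text{if $Y\subseteq V(J)$ and $Y\cup Y'$ meets every member of $\BB$, then $|Y|+k|Y'|>\tw(G)$.}
\end{equation}
Let $Y\subseteq V(J)$ with $|Y|\leq\tw(J)+1$. Call a component $Q$ of $J-Y$ \defn{small} if there is a set $Y_Q$ of at most $q$ vertices of $G_0$ such that $Y\cup Y_Q$ meets every member of $\BB$ that meets $Q$. Otherwise $Q$ is \defn{large}.

Some component is large. Suppose not, and contract each component of $J-Y$ in $G_0^+-Y$. Every non-isolated vertex of the resulting graph is within distance $3$ of $u$, so this graph has treewidth less than $w$. The images of the members of $\BB$ that avoid $Y$ form a bramble in it, so they are all met by a set of at most $w$ vertices. In this set, replace each contracted component $Q$ by $Y_Q$. We obtain a set $Y'$ with $|Y'|\leq qw$ that contradicts~\eqref{Hit}.

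At most one component is large. Let $Q$ and $Q'$ be distinct components. Every $Q$--$Q'$ path in $G_0-Y$ has an internal vertex in some $\Omega_i$. So $q+1$ disjoint such paths would give a $K_{3,q+1}$ minor in $G_0^+$, with $Q$, $Q'$ and the star centred at $u$ as the three branch sets on one side. Hence some set $Y'$ of at most $q$ vertices meets all these paths. If $Q$ and $Q'$ are both large, then each meets a member of $\BB$ that avoids $Y\cup Y'$. These members touch, which gives a $Q$--$Q'$ path avoiding $Y\cup Y'$, a contradiction.

Let $\beta(Y)$ be the large component. If $Y\subseteq Y^\ast$, then the component of $J-Y$ containing $\beta(Y^\ast)$ is large by definition. So $\beta$ is a haven of order $\tw(J)+2$ in $J$, which is impossible.
\end{proof}

\begin{lem}\label{SurfaceMinor}
Let $A$ be a non-planar graph with $t$ vertices, such that $A-z$ is planar for a vertex $z$ of degree $d$. Then every $A$-minor-free graph $G$ has a minor $J$ with $\eg(J)\leq2d$ and $\tw(G)\leq3\tw(J)+O(t^{2304})$.
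\end{lem}

\begin{proof}
The graph $A$ embeds in the sphere with $d-1$ handles. So every surface in which $A$ does not embed has Euler genus at most $2d$.

Take a bramble of maximum order in $G$. The clique-sums in Theorem~\ref{GMST} define a tree-decomposition of $G$; let $W$ be a bag meeting every member of the bramble. Obtain $G^\ast$ from $G[W]$ by making the neighbourhood of each component of $G-W$ into a clique. The intersections of the members with $W$ form a bramble in $G^\ast$, so $\tw(G^\ast)\geq\tw(G)$. Also, $G^\ast$ is a spanning subgraph of one of the summands. By Lemma~\ref{Vortex}, $G^\ast$ has an induced subgraph $J_0$ with $\eg(J_0)\leq2d$ and $\tw(G)\leq\tw(J_0)+O(t^{2304})$.

It remains to deal with the edges of $J_0$ that are not in $G$. Choose an induced subgraph $J_1$ of $J_0$ maximising $\tw(J_1)-3\eg(J_1)$, and subject to this with the fewest vertices. Then $\tw(J_1)\geq\tw(J_0)-6d$. We may assume $\tw(J_1)\geq4$, since otherwise the lemma is trivial. By the choice of $J_1$, it is connected, no clique separates it, and $\eg(J_1-\Delta)=\eg(J_1)$ for every triangle $\Delta$.

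Embed $J_1$ in a surface of Euler genus $\eg(J_1)$. For each triangle $\Delta$, every face of the connected graph $J_1-\Delta$ is an open disc, by (F3). The triangle lies in one of these discs, so it bounds a face of $J_1$. It follows that $J_1$ has no $K_4$ subgraph, since its four triangular faces would cover the surface and force $J_1=K_4$.

For each component $C$ of $G-W$, the neighbours of $C$ in $V(J_1)$ form a clique of $J_1$, which has size at most $3$. For each clique of size $2$ or $3$ that arises in this way, choose one corresponding component and contract it to a new vertex. Let $J$ be the minor of $G$ consisting of $G[V(J_1)]$, the new vertices, and their edges to $V(J_1)$. Each new vertex can be drawn inside its triangular face or alongside its edge, so $\eg(J)\leq2d$. In a tree-decomposition of $J$, replace each new vertex by its neighbours. The result is a tree-decomposition of $J_1$, so $\tw(J_1)+1\leq3(\tw(J)+1)$.
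\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTW}]
Let $G$ be $A$-minor-free with radius at most $r$. If $A$ is planar, then it is a minor of a square grid of side $O(t)$~\cite{RST94}, so $\tw(G)\in O^\ast(t^9)$ by~\cite{CT21}. Otherwise, take the minor $J$ given by Lemma~\ref{SurfaceMinor}. By Lemma~\ref{Thin}, $J$ has no $R\times(16d+2)R$ grid minor, where $R\in O(r+t)$. Theorem~\ref{Surface} gives $\tw(J)\in O(dR)$. Hence $\tw(G)\in O(dr+t^{2304})$.
\end{proof}

\section{Lower Bounds}\label{Lower}

We use the following construction of Hendrey and Wood.

\begin{lem}[\cite{HW25}]\label{HWLower}
For all $r,k\geq1$, one can add a vertex of degree $k^2$ to a planar graph to obtain a graph with radius at most $r$ that contains the $(2r-1)k\times(2r-1)k$ grid.
\end{lem}

The next lemma implies Proposition~\ref{LowerTW}, by taking $h=\genus(A)-1$. It adds a centre to the familiar construction of graphs on surfaces from expanders and grids; compare Gilbert, Hutchinson and Tarjan~\cite{GHT84}.

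\begin{lem}
There is a constant $c>0$ such that for all $h\geq0$ and $r\geq1$, some graph with orientable genus at most $h$ and radius at most $r$ has treewidth at least $c(h+1)r$.
\end{lem}

\begin{proof}
For $h<12$, use Lemma~\ref{HWLower} with $k=1$, which gives a planar graph. Otherwise, let $m\geq4$ be even with $h/6\leq m\leq h/3$. Let $H$ be a cubic graph on $m$ vertices with $w:=\tw(H)+1\in\Omega(m)$; expanders have this property~\cite{GM09}. Let $s:=\lceil r/2\rceil$.

Draw disjoint $s\times s$ grids $L_v$, for $v\in V(H)$, on the sphere. For each edge $uv$ of $H$, join a side of $L_u$ to a side of $L_v$ by a perfect matching drawn on one new handle, using each side at most once. Add a vertex adjacent to one corner of each grid, using $m$ more handles. The resulting graph $G$ has genus at most $3m\leq h$ and radius at most $2s-1\leq r$.

Let $\beta$ be a haven of order $w$ in $H$. Given $Y\subseteq V(G)$ with $|Y|<ws/2$, let $Y^\ast$ be the set of vertices $v$ such that $L_v$ has at least $s/2$ vertices in $Y$. Then $|Y^\ast|<w$. For $v\notin Y^\ast$, let the \defn{core} of $L_v$ be the union of its rows and columns that avoid $Y$. The core is connected and contains more than half of each side. So the cores corresponding to adjacent vertices of $H-Y^\ast$ are joined by an edge. Assign to $Y$ the component of $G-Y$ that contains the cores of the grids $L_v$ with $v\in\beta(Y^\ast)$. This defines a haven, so $\tw(G)+1\geq ws/2\in\Omega(hr)$.
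\end{proof}

\begin{proof}[Proof of Corollary~\ref{Each}]
Let $\delta:=\delta(A)$, so $2\leq\delta<t$. The graph in Lemma~\ref{HWLower} with $k=\lfloor\sqrt{\delta-1}\rfloor\geq\frac12\sqrt\delta$ is $A$-minor-free, by the definition of $\delta$. This gives the lower bound on $\gm(A,r)$.

Take a smallest graph $A'$ that has $A$ as a minor and has a vertex $z'$ of degree $\delta$ with $A'-z'$ planar. Consider a model of $A$ in $A'$. By minimality, the branch sets cover $A'$, and every edge inside a branch set is incident with $z'$. So $|V(A')|\leq t+\delta\leq2t$. Every $A$-minor-free graph is $A'$-minor-free. Applying Theorems~\ref{Main} and~\ref{MainTW} to $A'$ gives the upper bound on $\gm(A,r)$, and also $g(A,r)\in O(\delta r+t^{2304})$.

Now let $A-z$ be planar and $3$-connected. Let $\tau$ be the least number of faces of $A-z$ whose boundaries cover the neighbours of $z$. Mohar~\cite{Moh01} proved that $\tau\leq160\genus(A)$. Place a new vertex in each of these faces, adjacent to the neighbours of $z$ on that face, and add a vertex adjacent to the $\tau$ new vertices. The resulting graph has $A$ as a minor, so $\delta\leq\tau$. The last claim now follows from Proposition~\ref{LowerTW}.
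\end{proof}

\section{Open Problems}

Theorem~\ref{Main} settles the worst-case size of grid minors for all $r$ and $t$. For treewidth, our bounds are tight only when $r$ is at least a large power of $t$. For smaller $r$, the best we have is the minimum of~\eqref{Sixth} and Theorem~\ref{MainTW}. Is $g(A,r)\in O^\ast(tr)$ for all $r$? This is likely to be hard even for $r=1$. If $A$ is the $k\times k$ grid plus a dominant vertex, then $g(k)\leq g(A,1)$. So a positive answer would give $g(k)\in O^\ast(k^2)$, which is the bound suggested by Robertson, Seymour and Thomas~\cite{RST94} up to logarithmic factors. A more accessible goal is to replace $t^{2304}$ by a small power of $t$, perhaps by avoiding Theorem~\ref{GMST}.

Our second question is whether $\delta(A)\in O(\genus(A))$ for every non-planar apex graph $A$. If so, the connectivity assumption in Corollary~\ref{Each} can be dropped.

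{\small
\begin{thebibliography}{99}
\bibitem{CT21} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the Excluded Grid Theorem. \emph{J. Combin. Theory Ser. B} 146:219--265, 2021.
\bibitem{DFHT05} E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi and D.~M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. \emph{J. ACM} 52(6):866--893, 2005.
\bibitem{DH08} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica} 28(1):19--36, 2008.
\bibitem{Epp00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27:275--291, 2000.
\bibitem{GHT84} J.~R. Gilbert, J.~P. Hutchinson and R.~E. Tarjan. A separator theorem for graphs of bounded genus. \emph{J. Algorithms} 5(3):391--407, 1984.
\bibitem{GSW25} M.~Gorsky, M.~T. Seweryn and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532, 2025.
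\bibitem{GSTW25} M.~Gorsky, G.~Stamoulis, D.~M. Thilikos and S.~Wiederrecht. Catching rats in $H$-minor-free graphs. arXiv:2506.22857, 2025.
\bibitem{GM09} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{J. Combin. Theory Ser. B} 99(1):218--228, 2009.
\bibitem{GT12} Q.-P. Gu and H.~Tamaki. Improved bounds on the planar branchwidth with respect to the largest grid minor size. \emph{Algorithmica} 64(3):416--453, 2012.
\bibitem{Haj26} M.~Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755, 2026.
\bibitem{HW25} K.~Hendrey and D.~R. Wood. Polynomial bounds in the Apex Minor Theorem. arXiv:2503.04228, 2025.
\bibitem{Moh01} B.~Mohar. Face covers and the genus problem for apex graphs. \emph{J. Combin. Theory Ser. B} 82(1):102--117, 2001.
\bibitem{MT01} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
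\bibitem{PW01} J.~Pach and R.~Wenger. Embedding planar graphs at fixed vertex locations. \emph{Graphs Combin.} 17(4):717--728, 2001.
\bibitem{RS86} N.~Robertson and P.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41(1):92--114, 1986.
\bibitem{RST94} N.~Robertson, P.~Seymour and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62(2):323--348, 1994.
\bibitem{ST93} P.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58(1):22--33, 1993.
\end{thebibliography}}
\end{document}
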